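# A short proof of the Colding–Minicozzi bound for ancient caloric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colding and Minicozzi proved that $\dim\mathcal P_{2k}\le\sum_{i=0}^k\dim\mathcal H_{2i}$ on every complete manifold of polynomial volume growth. Here $\mathcal P_d$ and $\mathcal H_d$ are the spaces of ancient caloric functions and of harmonic functions with growth of degree at most $d$. We give a one-page proof based on one observation: the integral of a caloric function against a wave is a caloric function on the real line. The same observation extends the theorem to subexponential volume growth.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold without boundary, and fix $p\in M$. Let $B_R$ be the closed ball of radius $R$ about $p$, which is compact, and put $Q_R=B_R\times[-R^2,0]$.

For $d\ge0$, let $\mathcal P_d$ be the space of smooth solutions of $u_t=\Delta u$ on $M\times(-\infty,0]$ such that
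$$\sup_{Q_R}|u|\le C_u(1+R)^d\qquad\text{for all }R>0.$$
Its time-independent elements form the space $\mathcal H_d$ of harmonic functions with growth of degree at most $d$. Dimensions may be infinite.

**Theorem 1 (Colding–Minicozzi [3]).** *Suppose that $\operatorname{Vol}(B_R)\le C(1+R)^\nu$ for some constants $C,\nu$ and all $R>0$. Then, for every $d\ge0$,*
$$\dim\mathcal P_d\le\sum_{j=0}^{\lfloor d/2\rfloor}\dim\mathcal H_{d-2j}.\tag{1}$$
*In particular, $\dim\mathcal P_{2k}\le\sum_{i=0}^k\dim\mathcal H_{2i}$ for every integer $k\ge0$.*

The main theorem of [3] is the case $d=2k$, where equality holds on $\mathbb R^n$. Allowing real $d$ costs nothing.

### Previous proofs

Lin and Zhang [10] showed that elements of $\mathcal P_d$ are polynomials in time under stronger hypotheses, which include a mean value inequality. Colding and Minicozzi needed only the volume bound. Their proof has four stages:

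1. They prove two localized energy estimates, one for $\nabla u$ and one for $u_t$.
2. They select two good time slices and combine the estimates into a reverse Poincaré inequality.
3. They iterate this inequality over nested cylinders to obtain $\partial_t^mu=0$.
4. They bound the coefficients of $u=\sum t^jp_j(x)$ by inverting a Vandermonde system, and then filter $\mathcal P_{2k}$ by leading coefficients.

This is the simplest earlier proof of the full theorem that I know. Later versions for graphs [7, 8], the biharmonic heat equation [11] and Schrödinger operators [4] also go through reverse Poincaré inequalities.

### What is new

Section 2 replaces stages 1–3 by a reduction to the heat equation on $\mathbb R$, which is solved by an explicit formula. No derivative of $u$ is estimated on $M$ in this reduction, no time slices are selected, and there is no iteration. Stage 4 becomes rank–nullity for the single map $\partial_t:\mathcal P_d\to\mathcal P_{d-2}$.

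The proof uses two textbook facts: waves travel at unit speed, and the heat equation on the line is solved by the Gaussian. Neither involves volume growth or caloric functions on $M$. Their short proofs are recalled in Section 3.

Section 4, which is not needed for Theorem 1, uses the same reduction to weaken the hypothesis. To my knowledge the following result is new.

**Theorem 2.** *Inequality (1) holds if, for every $\varepsilon>0$, there is $C_\varepsilon$ with $\operatorname{Vol}(B_R)\le C_\varepsilon e^{\varepsilon R}$ for all $R>0$.*

### Sources of the ideas

The plan of first proving polynomial dependence on time comes from [10, 3]. Using finite propagation speed to study the heat equation is classical; see Cheeger, Gromov and Taylor [2]. The pairing below is a heat–wave analogue of the method of spherical means, and of Blagoveshchenskii's identity for the inner product of two waves (see [9]). Inequality (5) is a weak form of Markov's inequality and plays the role of the interpolation in [3].

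## 2. Proof of Theorem 1

Write
$$g(y)=(4\pi)^{-1/2}e^{-y^2/4},\qquad G(s,\tau)=\tau^{-1/2}g(s/\sqrt\tau),$$
so that $G$ is the heat kernel of $\mathbb R$. The two facts we use are the following.

**(W)** *If $\varphi\in C^\infty(M)$ is supported in $B_a$, there is a smooth function $w$ on $M\times\mathbb R$ with*
$$w_{ss}=\Delta w,\qquad w(\cdot,0)=\varphi,\qquad \operatorname{supp}w(\cdot,s)\subset B_{a+|s|},\qquad \|w(\cdot,s)\|_{L^2}\le\|\varphi\|_{L^2}.$$

**(H)** *Let $F$ be a smooth solution of $F_t=F_{ss}$ on $\mathbb R\times(-\infty,0]$ that is $O(e^{|s|/2})$ uniformly on bounded time intervals. Then*
$$F(0,t)=\int_{\mathbb R}G(s,t+T)\,F(s,-T)\,ds\qquad\text{for }-T<t\le0.\tag{2}$$

### Step 1. Every $u\in\mathcal P_d$ is a polynomial in $t$

Given $\varphi\in C_c^\infty(M)$, take $a$ and $w$ as in (W) and set
$$F(s,t)=\int_M u(x,t)\,w(x,s)\,dx.$$
For bounded $s$, the integrand is supported in a fixed compact set. We may therefore differentiate under the integral and apply Green's formula:
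$$F_t=\int_M(\Delta u)\,w=\int_M u\,\Delta w=F_{ss}.\tag{3}$$
So $F$ is an ancient caloric function on the line. It has polynomial growth: with $N=d+\nu/2$, the Cauchy–Schwarz inequality gives
$$|F(s,t)|\le\|\varphi\|_{L^2}\operatorname{Vol}(B_{a+|s|})^{1/2}\sup_{B_{a+|s|}}|u(\cdot,t)|\le C\bigl(1+|s|+\sqrt{|t|}\bigr)^N.\tag{4}$$

Fix an integer $m>N/2$. Differentiate (2) $m$ times in $t$, using $\partial_\tau^mG=\partial_s^{2m}G$. Then put $\tau=t+T$ and $s=y\sqrt\tau$. For every $t\le0$ and $\tau>0$, this gives
$$\int_M\partial_t^mu(x,t)\,\varphi(x)\,dx=\partial_t^mF(0,t)=\tau^{-m}\int_{\mathbb R}g^{(2m)}(y)\,F(y\sqrt\tau,\,t-\tau)\,dy.$$
Let $\tau\to\infty$ with $t$ fixed. By (4), the right side is $O(\tau^{N/2-m})$, so the left side is zero. Since $m$ does not depend on $\varphi$, we conclude that $\partial_t^mu\equiv0$.

### Step 2. Counting dimensions

Let $u\in\mathcal P_d$. For fixed $x$, the polynomial $u(x,\cdot)$ is $O(|t|^{d/2})$ as $t\to-\infty$, so its degree is at most $d/2$. In particular, $\mathcal P_d=\mathcal H_d$ for $0\le d<2$.

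Now let $d\ge2$. Differentiation is a bounded operator on the finite-dimensional space of polynomials $q$ of degree at most $d/2$, with the norm $\sup_{[-1,0]}|q|$. Rescaling gives
$$\sup_{[-R^2,0]}|q'|\le c_d\,R^{-2}\sup_{[-R^2,0]}|q|.\tag{5}$$
Take $q=u(x,\cdot)$ with $x\in B_R$ and $R\ge1$. We get $\sup_{Q_R}|u_t|\le CR^{d-2}$. Since $u_t$ is caloric, it lies in $\mathcal P_{d-2}$.

Thus $\partial_t$ maps $\mathcal P_d$ to $\mathcal P_{d-2}$, and its kernel is $\mathcal H_d$. Hence
$$\dim\mathcal P_d\le\dim\mathcal H_d+\dim\mathcal P_{d-2},$$
and (1) follows by induction on $\lfloor d/2\rfloor$. ∎

## 3. The two textbook facts

For (W) see [2], and for (H) see [5, §2.3]. We recall the standard proofs for completeness.

**Proof of (W).** Let $L\ge0$ be the Friedrichs extension of $-\Delta$ on $C_c^\infty(M)$, and put
$$w(\cdot,s)=\cos(s\sqrt L)\,\varphi.$$
By the spectral theorem, $w$ is even in $s$, solves the wave equation with initial data $(\varphi,0)$, and satisfies the $L^2$ bound. Since $\varphi$ lies in the domain of every power of $L$, each map $s\mapsto L^jw(\cdot,s)$ is smooth into $L^2$. Local elliptic regularity then shows that $w$ is smooth.

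For the support, let $S>0$ and $\operatorname{dist}(y,p)>a+S$. For $0\le s\le S$, put
$$\chi(x,s)=\bigl(S-s-\operatorname{dist}(x,y)\bigr)_+,\qquad E(s)=\int_M\chi\,\bigl(w_s^2+|\nabla w|^2\bigr).$$
Then $E$ is Lipschitz and $E(0)=0$. Integrating by parts and using $|\nabla\chi|\le1$, we have for almost every $s$
$$E'(s)=-\int_{\{\chi>0\}}\bigl(w_s^2+|\nabla w|^2+2w_s\langle\nabla w,\nabla\chi\rangle\bigr)\le0.$$
So $E\equiv0$. Hence $w_s(y,s)=0$ for $0\le s<S$, and $w(y,\pm S)=\varphi(y)=0$. ∎

**Proof of (H).** On $\mathbb R\times(-T,0]$, let
$$D(\cdot,t)=F(\cdot,t)-G(\cdot,t+T)*F(\cdot,-T).$$
This function is caloric, is $O(e^{|s|/2})$, and extends continuously by zero to $t=-T$. For any $\delta>0$, the function $\delta e^t\cosh s$ is caloric and dominates $|D|$ when $|s|$ is large. The maximum principle on large rectangles gives $|D|\le\delta e^t\cosh s$ everywhere. Letting $\delta\to0$ gives $D=0$. ∎

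## 4. Subexponential volume growth

**Proof of Theorem 2.** Step 2 does not use the volume bound. It therefore suffices to show that $\partial_t^mu=0$ when $u\in\mathcal P_d$ and $m>d$ is an integer. We use two further classical facts:

- The heat semigroup contracts the $L^1$ norm: $\|e^{-tL}\varphi\|_{L^1}\le\|\varphi\|_{L^1}$ for $t\geq0$ [6, Chapter 7].
- An entire function that is bounded on $\mathbb R$ and has exponential type zero is constant. Type zero means that the function is $O(e^{\varepsilon|z|})$ for every $\varepsilon>0$. This follows from Bernstein's inequality [1, Chapter 11].

Let $\varphi\in C^\infty(M)$ be supported in $B_a$, and let $w=\cos(s\sqrt L)\varphi$. Define $F$ as in Step 1 and put $f(t)=F(0,t)$. Equation (3) still holds. In place of (4), we have for every $\varepsilon>0$
$$\int_M|u(x,t)\,w(x,s)|\,dx\le C_\varepsilon(1+|t|)^{d/2}e^{\varepsilon|s|}.\tag{6}$$
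In particular, (H) applies.

*The function $f$ extends to an entire function of type zero.* By (6), the right side of (2) is holomorphic for $\operatorname{Re}t>-T$. For different $T$ these functions agree on a real interval, so together they extend $f$ to $\mathbb C$.

Given $|z|\ge1$, choose $T=2|z|$. Then $|z+T|\ge1$ and $\operatorname{Re}\frac1{z+T}\ge\frac1{9|z|}$. Hence, for every $\varepsilon>0$,
$$|f(z)|\le C'_\varepsilon|z|^{d/2}\int_{\mathbb R}e^{\varepsilon|s|-s^2/(36|z|)}\,ds\le C''_\varepsilon|z|^{(d+1)/2}e^{9\varepsilon^2|z|}.$$

*On the real axis, $|f(t)|\le C(1+|t|)^d$.* For $t\le0$ this follows from (6). For $t\ge1$, take $T=1$ in the formula for the extension. Fubini's theorem, justified by (6), gives
$$f(t-1)=\int_Mu(x,-1)\,h_t(x)\,dx,\qquad h_t=\int_{\mathbb R}G(s,t)\,w(\cdot,s)\,ds.$$
Since $\int_{\mathbb R}G(s,t)\cos(s\lambda)\,ds=e^{-t\lambda^2}$, we have $h_t=e^{-tL}\varphi$. By $L^1$ contraction, the integral over $B_{a+t}$ is $O(t^d)$.

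Outside $B_{a+t}$, only values $|s|>t$ contribute to $h_t$, and for these $G(s,t)\le e^{-|s|/4}$. By (6) with $\varepsilon=1/8$, the integral over $M\setminus B_{a+t}$ is $O(1)$. This proves the bound.

*Conclusion.* Subtract from $f$ its Taylor polynomial of degree $m-1$ at $0$, and divide by $z^m$. The result is entire, has type zero, and tends to zero along the real axis. It therefore vanishes identically. Thus $f^{(m)}=0$ for every $\varphi$, which means that $\partial_t^mu=0$. ∎

## Appendix. Step 1 from the divergence theorem alone

For readers who prefer to avoid the wave equation, we note that the energy method of [3] can be reduced to one identity and one cutoff. Together with Step 2, this gives a second short proof of Theorem 1. It is not used above.

Let $u\in\mathcal P_d$, and put $v_{2i}=\partial_t^iu$ and $v_{2i+1}=\nabla\partial_t^iu$. For $j\ge1$, the product $v_{j-1}v_j$ is a vector field, and the heat equation gives
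$$|v_j|^2=\operatorname{div}(v_{j-1}v_j)-\tfrac12\,\partial_t|v_{j-1}|^2.$$
Let $\eta=\bigl(1-\operatorname{dist}(p,x)/R+t/R^2\bigr)_+$ and $A_j=\|\eta^jv_j\|_{L^2(Q_R)}$, with $\eta^0=1$. Multiply the identity by $\eta^{2j}$ and integrate by parts over $M\times(-\infty,0]$. The boundary term at $t=0$ is nonpositive. Since $0\le\eta\le1$, $|\nabla\eta|\le R^{-1}$ and $|\eta_t|\le R^{-2}$, we get
$$A_j^2\le\frac{2j}{R}A_{j-1}A_j+\frac{j}{R^2}A_{j-1}^2,\qquad\text{and so}\qquad A_j\le\frac{3j}{R}A_{j-1}.$$
Hence $A_{2m}\le C_mR^{-2m}A_0=O(R^{d+1+\nu/2-2m})$. As $R\to\infty$, the cutoff $\eta$ increases to $1$. Therefore $\partial_t^mu=0$ whenever $2m>d+1+\nu/2$. ∎

## References

1. R. P. Boas, *Entire Functions*, Academic Press, 1954.
2. J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, *J. Differential Geom.* 17 (1982), 15–53.
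3. T. H. Colding and W. P. Minicozzi II, Optimal bounds for ancient caloric functions, *Duke Math. J.* 170 (2021), 4171–4182; arXiv:1902.01736.
4. J. Cui, On the space of harmonic forms and Schrödinger heat equations on noncompact manifolds, arXiv:2610.07617.
5. L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.
6. A. Grigor'yan, *Heat Kernel and Analysis on Manifolds*, American Mathematical Society and International Press, 2009.
7. B. Hua, Dimensional bounds for ancient caloric functions on graphs, arXiv:1903.02411.
8. B. Hua, Ancient caloric functions on graphs with unbounded Laplacians, arXiv:1910.02799.
9. A. Katchalov, Y. Kurylev and M. Lassas, *Inverse Boundary Spectral Problems*, Chapman & Hall/CRC, 2001.
10. F. Lin and Q. S. Zhang, On ancient solutions of the heat equation, *Comm. Pure Appl. Math.* 72 (2019), 2006–2028; arXiv:1712.04091.
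11. A. D. McWeeney, Ancient solutions to the biharmonic heat equation, arXiv:2512.13952.
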